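\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HM}{{}_{H}\mathscr{M}}
\newcommand{\YD}{{}^{H}_{H}\mathscr{YD}}
\newcommand{\BM}{{}^{B}({}_{H}\mathscr{M})}

\begin{document}

\title{\bf A short proof of the braiding criterion for bi-Galois objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,R)$ be a quasitriangular weak Hopf algebra with transmutation ${}_RH$. Zhang and Zhu identified the Yetter-Drinfeld modules over $H$ with the ${}_RH$-comodules, and showed that the autoequivalence given by a bi-Galois object over ${}_RH$ is braided exactly when the object is quantum commutative. We give short proofs of both results. The first comes from two actions of $H$ that are intertwined by $R$. The second comes from one identity between half-braidings and one use of the hexagon axiom. We do not assume that $H$ is finite dimensional, and the criterion for preserving the braiding holds for every bicomodule algebra.
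\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\mathscr{C}$ be a braided fusion category and $\mathscr{Z}(\mathscr{C})$ its Drinfeld center. The braided autoequivalences of $\mathscr{Z}(\mathscr{C})$ classify the invertible $\mathscr{C}$-bimodule categories \cite{ENO10}, and those that are trivializable on $\mathscr{C}$ make up the Picard group of $\mathscr{C}$ \cite{DN13}. For a finite dimensional quasitriangular Hopf algebra $(H,R)$, the corresponding Brauer group was studied in \cite{Zh04} by means of quantum commutative bi-Galois objects over Majid's transmutation ${}_RH$.

Zhang and Zhu \cite{ZZ} connected these two points of view. They worked with weak Hopf algebras, whose module categories include all fusion categories. Their first result is the following (see Theorem \ref{thm:iso} and Corollary \ref{cor:braid}).

\medskip
\textbf{Theorem 1} \emph{For every quasitriangular weak Hopf algebra $(H,R)$ over a field, the left ${}_RH$-comodules in $\HM$ form a braided monoidal category isomorphic to $\YD$.}
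\medskip

By Schauenburg's theory \cite{Sc05,Sc10}, cotensoring with a bi-Galois object $A$ over ${}_RH$ is a monoidal autoequivalence of this category. The main theorem of \cite{ZZ} decides when it is braided (see Theorem \ref{thm:main}).

\medskip
\textbf{Theorem 2} \emph{Let $(H,R)$ be as above and let $A$ be a bi-Galois object over ${}_RH$. The monoidal autoequivalence $A\Box-$ of $\YD$ is braided if and only if $A$ is quantum commutative.}
\medskip

For fusion categories this takes the following form (see Corollary \ref{cor:fusion}).

\medskip
\textbf{Theorem 3} \emph{The center of a braided fusion category $\mathscr{C}$ is braided equivalent to the category of finite dimensional comodules over a suitable ${}_RH$. For a bi-Galois object $A$ over ${}_RH$, the functor $A\Box-$ is a braided autoequivalence of $\mathscr{Z}(\mathscr{C})$ trivializable on $\mathscr{C}$ if and only if $A$ is quantum commutative.}
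\medskip

In \cite{ZZ}, Theorem 2 is proved for finite dimensional $H$ by expanding everything in Sweedler notation. One implication alone takes more than thirty steps, with up to five copies of $R$ at a time. Dello and Zhang \cite{DZ16} build on this criterion, and we know of no other proof of it.

Our proof avoids the expansion. Quantum commutativity consists of two conditions: $A$ is a cocommutative bicomodule, and $A$ is a commutative algebra in $\YD$. We show that the first is equivalent to the identity \eqref{eq:key}, which expresses the half-braiding of $A\Box M$ through that of $M$. Given this identity, the hexagon axiom shows in three lines that the two sides of the braided functor axiom differ only by $\mu\sigma_{A,A}$ in place of $\mu$. Here $\mu$ is the product of $A$ and $\sigma$ is the braiding of $\YD$. Both implications follow from this comparison.

Several ideas come from earlier work. The canonical action of ${}_RH$ on all $H$-modules is due to Majid \cite[\S 9.4]{Ma95}. Z.~Liu and S.~Zhu \cite{LZ21} used it to prove a version of Theorem 1 for finite braided multitensor categories. The formulas relating the two coactions in Theorem 1 are those of \cite{ZZ}, and so is the idea of testing the converse of Theorem 2 on the regular comodule and the regular module. The compatibility of $A\Box-$ with the braiding when the \emph{first} argument is a trivial comodule is studied in \cite[Section 2]{DZ16}, and it always holds. Our identity \eqref{eq:key} concerns the second argument. Comparing two half-braidings is also the starting point of \cite{DN13}.

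No result of \cite{ZZ} is used below. Besides standard facts on weak Hopf algebras and Yetter-Drinfeld modules, we quote two results that are needed to state the theorems, and that \cite{ZZ} also quotes. These are the construction of ${}_RH$ and Schauenburg's equivalence.

Section 1 fixes the notation. Section 2 proves Theorem 1, and Section 3 proves Theorems 2 and 3. Section 4 shows by an example that the two conditions in quantum commutativity are independent.

\section{\bf Preliminaries}

We work over a field $k$, write $\ot$ for $\ot_k$, and use Sweedler's notation $\D(h)=h_1\ot h_2$. The name of an object also denotes its identity morphism.

\subsection{Weak Hopf algebras}
Throughout, $H$ is a weak Hopf algebra \cite{BNS99} of any dimension, with bijective antipode $S$. We keep the convention of \cite{ZZ} that $H$ is regular, that is, $S^2=\id$ on the source and target subalgebras $H_s$ and $H_t$. The target map is $\ve_t(h)=\ve(1_1h)1_2$. We have $\D(1)\in H_s\ot H_t$ and, for $g,h\in H$ and $z\in H_t$,
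\begin{equation}\label{eq:wha}
\begin{gathered}
h_1\ot S(h_2)h_3=h1_1\ot S(1_2),\\
\ve(g\ve_t(h))=\ve(gh),\qquad \D(z)=z1_1\ot 1_2.
\end{gathered}
\end{equation}

We fix a \emph{quasitriangular structure} $R=R^1\ot R^2\in\D^{cop}(1)(H\ot H)\D(1)$, and write $p,q,r$ for further copies of $R$. Thus
\begin{equation}\label{eq:qt}
(\id\ot\D)R=R_{13}R_{12},\quad (\D\ot\id)R=R_{13}R_{23},\quad \D^{cop}(h)R=R\D(h),
\end{equation}
and there is $\bar R\in\D(1)(H\ot H)\D^{cop}(1)$ with $R\bar R=\D^{cop}(1)$ and $\bar RR=\D(1)$. Consequently $\bar R\D^{cop}(h)=\D(h)\bar R$. Moreover $(\id\ot S)\bar R=R$ by \cite[Prop.~5.6]{NTV03}.

\subsection{The category of modules}
The category $\HM$ of left $H$-modules is monoidal. Its tensor product is $M\ot_tN=\D(1)(M\ot N)$, and its unit is $H_t$ with the action $h\cdot z=\ve_t(hz)$. Put $m\ot_tn=1_1m\ot1_2n$. The left unit constraint and the braiding \cite[Prop.~5.2]{NTV03} are
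$$
l_N(z\ot_tn)=zn,\qquad c_{M,N}(m\ot_tn)=R^2n\ot R^1m .
$$
A map given on the elements $m\ot_tn$ by a bilinear formula is the restriction of that formula to $M\ot_tN\subseteq M\ot N$, so composites can be computed over $k$. In particular we write $f\ot g$ for $f\ot_tg$. The functor $\ot_t$ is exact, being a direct summand of $\ot$. Like every braiding, $c$ is compatible with the unit constraints. For $c_{H,H_t}(1\ot_t1)$ this reads
\begin{equation}\label{eq:unit}
\ve_t(R^2)\ot R^1=\ve_t(1_1)\ot1_2 .
\end{equation}

\subsection{Yetter-Drinfeld modules}
The facts in this subsection are in \cite[Section 2]{CWY05}. A \emph{Yetter-Drinfeld module} is an $H$-module $M$ with a left $H$-coaction $\lambda(m)=m_{[-1]}\ot m_{[0]}$ such that
\begin{equation}\label{eq:yd}
\lambda(hm)=h_1m_{[-1]}S(h_3)\ot h_2m_{[0]} .
\end{equation}
(The condition $\lambda(M)\subseteq H\ot_tM$ follows by taking $h=1$.) These modules form a monoidal category $\YD$ with unit $(H_t,\D)$ and with
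$$
\lambda(m\ot_tn)=m_{[-1]}n_{[-1]}\ot m_{[0]}\ot n_{[0]} .
$$
For $M\in\YD$ and $X\in\HM$, the \emph{half-braiding}
$$
\sigma_{M,X}\colon M\ot_tX\to X\ot_tM,\qquad m\ot_tx\mapsto m_{[-1]}x\ot m_{[0]},
$$
is an isomorphism of $H$-modules. It is natural in $M\in\YD$ and in $X\in\HM$, and it satisfies the hexagon axiom
\begin{equation}\label{eq:hex}
\sigma_{M,X\ot_tY}=(X\ot\sigma_{M,Y})(\sigma_{M,X}\ot Y).
\end{equation}
This identifies $\YD$, braided by $\sigma$, with the left Drinfeld center of $\HM$.

\subsection{The transmutation}
Put $h\rhd g=h_1gS(h_2)$ and $B={}_RH=1\rhd H$. Then $B$ is the centralizer of $H_s$ in $H$, it contains $H\rhd H$, and it is an $H$-module under $\rhd$. By \cite[Thm 3.11]{LZ12}, $B$ is a Hopf algebra in $\HM$. Its product is that of $H$, its unit is the inclusion $\eta_B\colon H_t\to B$, and its coproduct and counit are
$$
\bar\D(b)=b_1S(R^2)\ot R^1\rhd b_2,\qquad \bar\ve(b)=\ve_t(b).
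$$
For $h\in H$, $z\in H_t$ and $b\in B$, the identities \eqref{eq:wha} and $1\rhd b=b$ give
\begin{equation}\label{eq:ad}
(h_1\rhd b)h_2=h1_1bS(1_2)=hb,\qquad z\rhd b=zb.
\end{equation}
Hence, for every $H$-module $X$, the action
$$
\alpha_X\colon B\ot_tX\to X,\qquad b\ot_tx\mapsto bx,
$$
is a morphism in $\HM$.

Let $\BM$ be the category of left $B$-comodules in $\HM$, with coactions written $\rho^l(m)=m_{(-1)}\ot m_{(0)}$. It is monoidal, with
\begin{equation}\label{eq:tens}
\rho^l(m\ot_tn)=m_{(-1)}(R^2\rhd n_{(-1)})\ot R^1m_{(0)}\ot n_{(0)} .
\end{equation}
We write $X^{\tr}$ for an $H$-module $X$ with the trivial coaction $\eta_B\ot X$. The unit of $\BM$ is $H_t^{\tr}$.

\section{\bf The Drinfeld center as a category of comodules}

Let $N$ be an $H$-module. The algebra $H\ot H\ot H$ acts on $H\ot N$ by
$$
(u\ot v\ot w)(g\ot n)=ugS(v)\ot wn .
$$
The maps $D(h)=h_1\ot h_2\ot h_3$ and $D'(h)=h_1\ot h_3\ot h_2$ are multiplicative, so the images of the idempotents $D(1)$ and $D'(1)$ are $H$-modules. The first image is $B\ot_tN$, because $D(h)(g\ot n)=h_1\rhd g\ot h_2n$ and $1\rhd H=B$. Denote the second by $I(N)$. Condition \eqref{eq:yd} says exactly that $\lambda$ is an $H$-linear map from $M$ to $I(M)$.

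\begin{lem}\label{lem:phi}
The map
$$
\Phi_N\colon B\ot_tN\to I(N),\qquad b\ot n\mapsto bR^2\ot R^1n,
$$
is an isomorphism of $H$-modules, natural in $N$. Its inverse is $g\ot n\mapsto gS(R^2)\ot R^1n$.
\end{lem}

\begin{proof}
Since $(\id\ot S)\bar R=R$, the two formulas are the actions of $T=1\ot\bar R^2\ot\bar R^1$ and $T'=1\ot R^2\ot R^1$. The properties of $R$ and $\bar R$ give
$$
TD(h)=D'(h)T,\qquad T'D'(h)=D(h)T',
$$
so $T$ and $T'$ define $H$-linear maps between the two images. They are mutually inverse there, because $T'T=1\ot\D(1)$ fixes $D(1)$ and $TT'=1\ot\D^{cop}(1)$ fixes $D'(1)$. Naturality is clear from the formula.
\end{proof}

\begin{lem}\label{lem:co}
We have $\Phi_B\bar\D=\D|_B$. Moreover, for every $H$-module $N$,
\begin{align}
(H\ot\Phi_N)\Phi_{B\ot_tN}(\bar\D\ot N)&=(\D\ot N)\Phi_N,\label{eq:coass}\\
(\ve\ot N)\Phi_N&=l_N(\bar\ve\ot N).\label{eq:counit}
\end{align}
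\end{lem}

\begin{proof}
Let $b\in B$. Applying $\D$ to $b=1_1bS(1_2)$ gives $\D(b)=1_1b_1S(1_3)\ot1_2\rhd b_2$, so $\D(b)\in I(B)$. The definition of $\bar\D$ now reads $\bar\D(b)=\Phi_B^{-1}\D(b)$.

By this and the second identity in \eqref{eq:qt}, the map $\Phi_{B\ot_tN}(\bar\D\ot N)$ sends $b\ot n$ to $b_1r^2\ot b_2\ot r^1n$. Applying $H\ot\Phi_N$ and the first identity in \eqref{eq:qt}, we get
$$
b_1r^2\ot b_2R^2\ot R^1r^1n=\D(bR^2)\ot R^1n,
$$
which is \eqref{eq:coass}. Finally, $b$ commutes with $H_s$, so \eqref{eq:wha} and \eqref{eq:unit} give
$$
\ve(bR^2)R^1=\ve(b\,\ve_t(1_1))1_2=\ve(b1_1)1_2=\ve(1_1b)1_2=\ve_t(b).
$$
This is \eqref{eq:counit}.
\end{proof}

\begin{thm}\label{thm:iso}
The assignment $(M,\rho^l)\mapsto(M,\Phi_M\rho^l)$, together with the identity on morphisms, is an isomorphism of monoidal categories $\BM\to\YD$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:phi}, the rule $\lambda=\Phi_M\rho^l$ is a bijection from the $H$-linear maps $\rho^l\colon M\to B\ot_tM$ onto the maps $\lambda$ satisfying \eqref{eq:yd}. The map $\Psi=(H\ot\Phi_M)\Phi_{B\ot_tM}$ is injective. Naturality of $\Phi$ and \eqref{eq:coass} give, respectively,
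$$
\Psi(B\ot\rho^l)\rho^l=(H\ot\lambda)\lambda,\qquad \Psi(\bar\D\ot M)\rho^l=(\D\ot M)\lambda .
$$
So $\rho^l$ is coassociative if and only if $\lambda$ is. The two counit axioms are equivalent by \eqref{eq:counit}. Since $\Phi$ is natural and injective, an $H$-linear map is $B$-colinear if and only if it is $H$-colinear. Thus we have an isomorphism of categories.

By \eqref{eq:qt} and \eqref{eq:ad}, we have $(R^2\rhd b)p^2\ot p^1R^1=R^2b\ot R^1$ for $b\in B$. Hence $\Phi_{M\ot_tN}$ sends \eqref{eq:tens} to
\begin{multline*}
m_{(-1)}(R^2\rhd n_{(-1)})p^2q^2\ot p^1R^1m_{(0)}\ot q^1n_{(0)}\\
=m_{(-1)}R^2\,n_{(-1)}q^2\ot R^1m_{(0)}\ot q^1n_{(0)}
=m_{[-1]}n_{[-1]}\ot m_{[0]}\ot n_{[0]},
\end{multline*}
so tensor products are preserved. The unit $H_t^{\tr}$ is a subcomodule of $(B,\bar\D)$, which goes to $(B,\D)$ by Lemma \ref{lem:co}. So the unit goes to $(H_t,\D)$.
\end{proof}

From now on we identify the two categories. Substituting $\lambda=\Phi_M\rho^l$ into the definition of $\sigma$ gives the braiding in terms of comodules.

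\begin{cor}\label{cor:braid}
The isomorphism of Theorem \ref{thm:iso} is braided when $\BM$ carries the braiding $m\ot_tx\mapsto m_{(-1)}R^2x\ot R^1m_{(0)}$. That is, for a comodule $M$ and any $H$-module $X$,
\begin{equation}\label{eq:sigma}
\sigma_{M,X}=(\alpha_X\ot M)(B\ot c_{M,X})(\rho^l\ot X).
\end{equation}
\end{cor}

In particular $\sigma_{Y^{\tr},X}=c_{Y,X}$, so $Y\mapsto Y^{\tr}$ is the usual embedding of $\HM$ into its center.

\section{\bf Quantum commutativity and the cotensor functor}

In this section the constraints of the monoidal category $\HM$ are suppressed. Let $(A,\mu,\eta_A)$ be a $B$-bicomodule algebra in $\HM$, with left coaction $\rho^l$ and right coaction $\rho^r(a)=a_{\langle0\rangle}\ot a_{\langle1\rangle}$. Through $\rho^l$ it is an algebra in $\YD$.

\begin{defn}[\cite{Sc10,Zh04,ZZ}]
We call $A$ \emph{cocommutative} if $\rho^r=\tau\rho^l$, where $\tau(b\ot a)=r^2R^1a\ot r^1bR^2$. In terms of $\lambda=\Phi_A\rho^l$, this means
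\begin{equation}\label{eq:cocom}
a_{\langle0\rangle}\ot a_{\langle1\rangle}=r^2a_{[0]}\ot r^1a_{[-1]}\qquad(a\in A).
\end{equation}
We call $A$ \emph{quantum commutative} if it is cocommutative and $\mu\sigma_{A,A}=\mu$.

We call $A$ a \emph{bi-Galois object} if it is faithfully flat in $\HM$ and the maps $(\mu\ot B)(A\ot\rho^r)$ and $(B\ot\mu)(\rho^l\ot A)$ are bijective. Its left and right coinvariants are then $H_t$.
\end{defn}

For $M\in\BM$, let $FM=A\Box M\subseteq A\ot_tM$ be the equalizer of $\rho^r\ot M$ and $A\ot\rho^l$. It is a left $B$-comodule under $\rho^l\ot M$. Put
$$
\xi_{M,N}=(\mu\ot M\ot N)(A\ot c_{M,A}\ot N)\colon\ FM\ot_tFN\to A\ot_tM\ot_tN .
$$
We quote the following from \cite{Sc05,Sc10}; see also \cite[Section 2]{DZ16}.

\medskip
\noindent\textbf{Schauenburg's theorem.} \emph{Let $B$ be a flat Hopf algebra in a braided monoidal category with equalizers, and let $A$ be a faithfully flat $B$-bi-Galois object. Then $A\Box-$, with the tensor structure induced by $\xi$, is a monoidal autoequivalence of the category of left $B$-comodules.}
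\medskip

This applies to $\HM$, where every object is flat. The autoequivalence $F$ is braided precisely when
\begin{equation}\tag{$*$}\label{eq:star}
\xi_{N,M}\,\sigma_{FM,FN}=(A\ot\sigma_{M,N})\,\xi_{M,N}
\end{equation}
for all comodules $M$ and $N$. Equation \eqref{eq:star} makes sense for any bicomodule algebra $A$, and the next three lemmas are proved in that generality.

By coassociativity, $\rho^r$ maps $A$ into $FB$. Naturality of $c$ and the counit axiom give, for every $H$-module $X$,
\begin{equation}\label{eq:cancel}
(A\ot X\ot\bar\ve)(A\ot c_{B,X})(\rho^r\ot X)=A\ot X .
\end{equation}
The coaction of $FM$ involves only the factor $A$. So \eqref{eq:sigma} and the hexagon axiom for $c$ give
\begin{equation}\label{eq:FM}
\sigma_{FM,X}=(\sigma_{A,X}\ot M)(A\ot c_{M,X})\quad\text{on }FM\ot_tX .
\end{equation}

\begin{lem}\label{lem:key}
If $A$ is cocommutative, then for every comodule $M$ and every $H$-module $X$,
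\begin{equation}\label{eq:key}
(c_{X,A}\ot M)\,\sigma_{FM,X}=A\ot\sigma_{M,X}\quad\text{on }FM\ot_tX .
\end{equation}
Conversely, if \eqref{eq:key} holds for $M=B$ and $X=H$, then $A$ is cocommutative.
\end{lem}

\begin{proof}
Consider the endomorphisms $\theta_X=c_{X,A}\sigma_{A,X}$ and $\omega_X=(A\ot\alpha_X)(\rho^r\ot X)$ of $A\ot_tX$. The definitions of $c$ and $\sigma$, and the two identities \eqref{eq:ad}, give
\begin{align*}
\theta_X(a\ot_tx)&=r^2a_{[0]}\ot r^1a_{[-1]}x,\\
\omega_X(a\ot_tx)&=1_1a_{\langle0\rangle}\ot(1_2\rhd a_{\langle1\rangle})1_3x
=1_1a_{\langle0\rangle}\ot1_2a_{\langle1\rangle}x=a_{\langle0\rangle}\ot a_{\langle1\rangle}x .
\end{align*}
Thus \eqref{eq:cocom} implies $\theta_X=\omega_X$ for all $X$. Taking $x=1$, we see that $\theta_H=\omega_H$ implies \eqref{eq:cocom}.

By \eqref{eq:FM}, the left side of \eqref{eq:key} is $(\theta_X\ot M)(A\ot c_{M,X})$. On the right side, expand $\sigma_{M,X}$ by \eqref{eq:sigma} and replace $A\ot\rho^l$ by $\rho^r\ot M$, as we may on $FM$. The result is $(\omega_X\ot M)(A\ot c_{M,X})$. So \eqref{eq:key} reads
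$$
(\theta_X\ot M)(A\ot c_{M,X})=(\omega_X\ot M)(A\ot c_{M,X})\quad\text{on }FM\ot_tX .
$$
This holds if $A$ is cocommutative. Conversely, suppose it holds for $M=B$ and $X=H$. Precompose with $\rho^r\ot H$ and apply $\bar\ve$ to the last factor. By \eqref{eq:cancel} we get $\theta_H=\omega_H$.
\end{proof}

\begin{lem}\label{lem:if}
Let $A$ be cocommutative. Then \eqref{eq:star} is the equation
\begin{equation}\label{eq:reduced}
(\mu\sigma_{A,A}\ot\sigma_{M,N})(A\ot c_{M,A}\ot N)=(\mu\ot\sigma_{M,N})(A\ot c_{M,A}\ot N)
\end{equation}
on $FM\ot_tFN$. In particular, if $A$ is quantum commutative, then \eqref{eq:star} holds for all $M$ and $N$.
\end{lem}

\begin{proof}
The right sides agree by the definition of $\xi$. The inclusion $FN\subseteq A\ot_tN$ is $H$-linear, so $\sigma_{FM,FN}$ is the restriction of $\sigma_{FM,A\ot_tN}$. Using in turn \eqref{eq:hex}, then \eqref{eq:key} with $X=N$, and then \eqref{eq:FM} with $X=A$, we obtain
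\begin{align*}
\xi_{N,M}\,\sigma_{FM,FN}
&=(\mu\ot N\ot M)\bigl(A\ot(c_{N,A}\ot M)\sigma_{FM,N}\bigr)(\sigma_{FM,A}\ot N)\\
&=(\mu\ot\sigma_{M,N})(\sigma_{FM,A}\ot N)\\
&=(\mu\sigma_{A,A}\ot\sigma_{M,N})(A\ot c_{M,A}\ot N).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:onlyif}
If \eqref{eq:star} holds for $(M,N)=(B,H^{\tr})$ and for $(M,N)=(B,B)$, then $A$ is quantum commutative.
\end{lem}

\begin{proof}
For an $H$-module $X$, the map $u_X=\eta_A\ot X$ sends $X$ into $F(X^{\tr})$, because $\rho^r$ is unital. By the unit axiom of $A$,
$$
\xi_{M,X^{\tr}}(FM\ot u_X)=A\ot M\ot X,\qquad \xi_{X^{\tr},M}(u_X\ot FM)=c_{X,A}\ot M
$$
on $FM\ot_tX$ and $X\ot_tFM$ respectively. Precompose \eqref{eq:star} for the pair $(M,X^{\tr})$ with $FM\ot u_X$. Since $\sigma_{FM,-}$ is natural, the result is \eqref{eq:key}. Taking $M=B$ and $X=H$, we conclude from Lemma \ref{lem:key} that $A$ is cocommutative.

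By Lemma \ref{lem:if}, equation \eqref{eq:reduced} now holds for $M=N=B$. Cancel the isomorphism $\sigma_{B,B}$, precompose with $\rho^r\ot\rho^r$, and apply $\bar\ve$ to both factors $B$. By \eqref{eq:cancel} and the counit axiom, what remains is $\mu\sigma_{A,A}=\mu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(H,R)$ be a quasitriangular weak Hopf algebra. A bicomodule algebra $A$ over ${}_RH$ satisfies \eqref{eq:star} for all $M$ and $N$ if and only if it is quantum commutative.

If $A$ is a bi-Galois object, then $A\Box-$ is a monoidal autoequivalence of $\YD$ trivializable on $\HM$, and it is braided if and only if $A$ is quantum commutative.
\end{thm}

\begin{proof}
The first statement is Lemmas \ref{lem:if} and \ref{lem:onlyif}. Let $A$ be a bi-Galois object. By Schauenburg's theorem and Theorem \ref{thm:iso}, $F$ is a monoidal autoequivalence of $\YD$, and the first statement tells when it is braided.

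The right coinvariants of $A$ are $H_t$ and $\ot_t$ is exact, so the natural map $u_X\colon X^{\tr}\to F(X^{\tr})$ is bijective. It is colinear because $\rho^l$ is unital, and it satisfies $\xi(u_X\ot u_Y)=u_{X\ot_tY}$. Hence the restriction of $F$ to $\HM$ is monoidally isomorphic to the identity, that is, $F$ is trivializable on $\HM$.
\end{proof}

\begin{cor}\label{cor:fusion}
Theorem 3 holds.
\end{cor}

\begin{proof}
Let $\mathscr{C}$ be a braided fusion category over an algebraically closed field. By \cite{Ha99,O03}, $\mathscr{C}$ is tensor equivalent to the category of finite dimensional modules over a finite dimensional regular weak Hopf algebra $H$. By \cite[Prop.~5.2]{NTV03}, its braiding comes from a quasitriangular structure $R$. The center $\mathscr{Z}(\mathscr{C})$ is then the category of finite dimensional Yetter-Drinfeld modules (see \cite{CWY05}). Theorem \ref{thm:iso} identifies these with the finite dimensional ${}_RH$-comodules.

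Yetter-Drinfeld modules are the modules over the finite dimensional double of $H$ \cite{CWY05}, so the finite dimensional ones are those of finite length. The equivalence $F$ therefore restricts to an autoequivalence of $\mathscr{Z}(\mathscr{C})$, which is trivializable on $\mathscr{C}$. If $A$ is quantum commutative, this restriction is braided by Theorem \ref{thm:main}. The converse follows from Lemma \ref{lem:onlyif}, since $B$ and $H^{\tr}$ are finite dimensional.
\end{proof}

\section{\bf Twisted group algebras}

Let $G$ be a finite abelian group, $H=kG$ and $R=1\ot1$. Then ${}_RH$ is the Hopf algebra $kG$ with the trivial action. Choose a normalized $2$-cocycle $\psi\colon G\times G\to k^\times$ and an automorphism $\phi$ of $G$. Let $A$ have basis $\{e_g\}_{g\in G}$, the trivial $H$-action, and
$$
e_ge_h=\psi(g,h)e_{gh},\qquad \rho^l(e_g)=g\ot e_g,\qquad \rho^r(e_g)=e_g\ot\phi(g).
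$$
Both canonical maps send a basis to a basis, so $A$ is a bi-Galois object. Here $\tau$ and $\sigma_{A,A}$ are the flip. Thus $A$ is cocommutative exactly when $\phi=\id$, and $\mu\sigma_{A,A}=\mu$ holds exactly when $\psi$ is symmetric. So neither condition implies the other, and by Theorem \ref{thm:main} the functor $A\Box-$ is braided only when both hold.

\end{document}
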